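\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Simulating dirty bosons on a noisy quantum computer at size-independent depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interacting bosons in a random potential are gapless on both sides of the superfluid-to-glass transition. Adiabatic circuits for their ground state therefore grow with the system, and noise has been found to erase even local observables exponentially in the number of qubits. We prove that this loss can be avoided. For hard-core bosons in every dimension and at every disorder strength, a nearest-neighbor circuit of size-independent depth reproduces the local number-conserving observables of the half-filled ground state. No error correction is used, and the site-averaged error vanishes with the gate error rate even if the thermodynamic limit is taken first. The error obeys a scaling bound set by the order parameter in a weak symmetry-breaking field. In one dimension it is bounded by an explicit power of the error rate. The main step is to show, with no assumption on the gap, that a small excess energy density determines the local state.
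\end{abstract}

\maketitle

\section{Introduction}

Disorder can turn a superfluid of interacting bosons into a Bose glass, an insulator without an energy gap~\cite{Giamarchi,Fisher}. Bassman Oftelie \emph{et al.}~\cite{Source} studied this problem on a quantum computer by adiabatic state preparation. In one dimension, free-fermion compression reduced their circuits to a depth proportional to the number $N$ of sites. In two dimensions no compression was available. Their emulations with gate error rate $p$ indicated that local signals in the chain decay as $e^{-\mathrm{const}\times pN}$, so that $p$ must decrease as $1/N$. They also left open whether an adiabatic protocol can miss the ground state and still give correct disorder-averaged observables.

Error bounds independent of $N$ are known in other settings. Trivedi, Franco Rubio, and Cirac~\cite{Trivedi} proved them for ground states of Gaussian fermions, including gapless ones, and of spin systems with a stable gap. Noisy free-fermion circuits were analyzed further in Refs.~\cite{Gonzalez,Pocklington}. Local approximations of bounded complexity are available under a gap or an area law~\cite{Dalzell,Huang}. Dirty bosons above one dimension are neither free nor gapped.

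The closest results concern the energy. Bravyi and Gosset~\cite{BravyiGosset} gave a classical polynomial-time algorithm for the ground energy of XY ferromagnets in a field. Rayudu and Takahashi~\cite{Rayudu} and Bravyi, Gosset, Liu, and Wong~\cite{BGLW} proved that a symmetry-breaking field opens a gap, so that low-energy states can be prepared adiabatically. This does not identify the other observables at zero field. At a first-order transition, or in a glass with competing states, nearly equal energy densities are compatible with very different density profiles.

Here we show that hard-core bosons have no such competing states, and we bound the rate at which the ground state is approached as the field is removed. Together with the gap of Ref.~\cite{BGLW}, this gives circuits whose depth and tolerable error rate do not depend on $N$, in either phase and at the transition.

Section~\ref{sec:model} introduces the model and the circuit. Section~\ref{sec:results} states the main theorem and then treats one dimension, higher dimensions, and noise. Section~\ref{sec:conclusion} summarizes the results and their limits.

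\section{Model, definitions, and methods}
\label{sec:model}

\subsection{Model: Hard-core bosons in a random potential}

We work on $\Lambda=\{1,\dots,L\}^d$ with open or periodic boundaries, $L$ even, and $N=L^d$. The Hamiltonian is
\begin{equation}
H=-\sum_e K_e+\sum_x\mu_x n_x,\qquad K_{xy}=b_x^\dagger b_y+b_y^\dagger b_x,
\end{equation}
where $e$ runs over nearest-neighbor bonds, $n_x\in\{0,1\}$, and $|\mu_x|\le\mu$. An overline denotes the average over independent $\mu_x$ uniform in $[-\mu,\mu]$. Statements without an overline hold for every such potential. The target state is the half-filled ground state $\Psi$, as in Ref.~\cite{Source}.

Put $X_x=b_x+b_x^\dagger$, $M=\sum_xX_x$, and $H_h=H-hM$ for $h\ge0$. Let $E_h$ be the lowest eigenvalue of $H_h$ on the full Hilbert space. Let $\psi_h$ be a ground state with nonnegative amplitudes in the occupation basis. It is unique for $h>0$, and we take $\psi_0$ with definite particle number. The excess energy density of a state $\rho$ is
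\begin{equation}
w_h(\rho)=(\Tr\rho H_h-E_h)/N .
\end{equation}
Since $E_h\le E_0$, we have $w_0\le w_h+h$.

The limit of $\overline{E_h}/N$ exists, because cutting $\Lambda$ into cells changes the energy by a surface term. It is concave in $h$. The order parameter
\begin{equation}
m(h)=-\partial_h^+\lim_{L\to\infty}\overline{E_h}/N,\qquad h\ge0,
\end{equation}
defined by the right derivative, is therefore nondecreasing and right-continuous. Its spontaneous value is $m(0)$.

We compare states on translates of the cube $A=\{0,\dots,r-1\}^d$:
\begin{equation}
D_r(\rho,\rho')=\frac1N\sum_{x:\,x+A\subset\Lambda}\ \max_O\,\bigl|\Tr(\rho-\rho')O\bigr| .
\end{equation}
The maximum is over number-conserving operators on $x+A$ with $\|O\|\le1$. The absolute value is taken before any averaging. Thus $D_r$ controls, sample by sample, the density profile $\langle n_x\rangle$ and the correlators $\langle b_x^\dagger b_y\rangle$ at distances below $r$. We define $V_r\le D_r$ in the same way, with the maximum replaced by the total variation distance between the distributions of the occupations in $x+A$.

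Constants $C$ depend only on $d$, $\mu$, and $r$, and may change from line to line.

\subsection{State preparation}

Fix $h\in(0,1]$ and cut $\Lambda$ into cells along a grid of spacing $\lceil h^{-2}\rceil$. Let $H_B$ and $M_B$ be the restrictions of $H$ and $M$ to a cell $B$. Each cell starts in the product state with all $X_x=1$ and evolves for a time $T$ under
\begin{equation}
H_B(s)=sH_B-(1-s+sh)M_B,\qquad s=t/T .
\label{eq:ramp}
\end{equation}

Theorem~1 of Ref.~\cite{BGLW}, with the spin axes relabeled, applies to
\[
-\sum_{xy}(J_{xy}X_xX_y+J'_{xy}Y_xY_y)-\sum_x(h_xX_x+v_xZ_x),
\]
where $X,Y,Z$ are Pauli matrices, $J_{xy}\ge|J'_{xy}|$, $h_x\ge0$, and the $v_x$ are real. It states that the gap is at least $2\min_xh_x$. Hence Eq.~\eqref{eq:ramp} has a gap of at least $2h$.

A cell has at most $n=\lceil h^{-2}\rceil^d$ sites. The adiabatic theorem~\cite{JRS} bounds the error of the final vector, up to a phase, by $Cn^2/(Th^3)$. We take $T=n^2h^{-4}$, which makes it $Ch$.

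\subsection{Implementation}
\label{sec:circuit}

\subsubsection{Quantum circuit}

A first-order Trotter decomposition turns Eq.~\eqref{eq:ramp} into one-qubit rotations and nearest-neighbor gates $e^{i\phi K_e}$. Each term fails to commute with boundedly many others, so $N_{\rm steps}$ steps give an error of at most $CnT^2/N_{\rm steps}$ per cell. We take $N_{\rm steps}=\lceil nT^2/h\rceil$ and run all cells in parallel. The depth is then at most $Ch^{-10d-9}$, and each cell contains at most $Ch^{-12d-9}$ gates.

\subsubsection{Half filling}

The circuit does not conserve particle number, so we need to compare $\Psi$ with the unconstrained ground state.

\begin{lemma}\label{lem:half}
$\overline{w_0(\Psi)}\le CL^{-1/3}$.
\end{lemma}

\begin{proof}
Cut $\Lambda$ into cells of side at most $\ell=\lceil L^{1/3}\rceil$. In each cell choose a ground state of $H_B$, with particle number uniform among the minimizing values. Particle--hole symmetry makes this number symmetric in law about $|B|/2$. The product state has $w_0\le C/\ell$. Its particle number $k$ has mean $N/2$ and variance at most $N\ell^d$.

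Let $\phi$ be a ground state with $k<N/2$ particles. The trial vectors $b_x^\dagger\phi$ have total squared norm $N-k\ge N/2$, and $\|[H,b_x^\dagger]\|\le\mu+2d$. Adding a particle therefore raises the sector ground energy by at most $2(\mu+2d)$. The same holds for removing one when $k>N/2$. Hence $\overline{w_0(\Psi)}\le C/\ell+C(\ell^d/N)^{1/2}$.
\end{proof}

\section{Results}
\label{sec:results}

\begin{theorem}\label{thm:main}
Fix $d\ge1$, $\mu>0$, and $r\ge1$. For $p\in(0,1]$ put $h=p^{1/(12d+11)}$. Let $\rho$ be the output of the circuit of Sec.~\ref{sec:circuit} when each gate is followed by a Pauli error with probability at most $p$. The depth is at most $Ch^{-10d-9}$ for every $L$, and
\begin{equation}
\limsup_{L\to\infty}\overline{D_r(\rho,\Psi)}\le C\,\bigl[m(h)-m(0)+h\bigr]^{a}
\label{eq:main}
\end{equation}
with $a=a(d,r)>0$. The right side tends to zero with $p$. For $d=1$ we also have
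\begin{equation}
\overline{D_r(\rho,\Psi)}\le C\bigl(p^{1/92}+L^{-1/12}\bigr).
\label{eq:main1d}
\end{equation}
\end{theorem}

Sections~\ref{sec:1d} and~\ref{sec:2d} show that the energy determines the local state. Section~\ref{sec:noise} derives the rate and completes the proof.

\subsection{One dimension}
\label{sec:1d}

\subsubsection{Earlier work and expectations}

The chain maps to free fermions. As in Ref.~\cite{Trivedi}, stability should then follow from a bound on the number of levels near the Fermi energy. We give the short argument in the form needed for bosonic observables.

\subsubsection{Energy and local observables}

\begin{proposition}\label{prop:1d}
For $d=1$ and any disorder-dependent states $\rho,\rho'$,
\[
\overline{D_r(\rho,\rho')}\le C\bigl[\,\overline{w_0(\rho)}+\overline{w_0(\rho')}+1/L\,\bigr]^{1/4}.
\]
\end{proposition}

\begin{proof}
Opening the chain changes $w_0$ by at most $2/L$, so it suffices to compare $\rho$ with $\psi_0$ on an open chain. Let $\epsilon_k$ be the one-particle levels, and let $q_k$ be the quasiparticle occupations of $\rho$ relative to $\psi_0$. Then $Nw_0(\rho)=\sum_k|\epsilon_k|q_k$. By Wegner's estimate~\cite{Wegner}, the mean number of levels in $[-\eta,\eta]$ is at most $N\eta/\mu$. Thus $q=N^{-1}\sum_kq_k$ satisfies $\overline q\le\eta/\mu+\overline{w_0(\rho)}/\eta$.

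Write the Jordan--Wigner fermions as $c_x=\alpha_x+\beta_x^\dagger$, where $\alpha_x$ and $\beta_x$ annihilate $\psi_0$. The numbers $\zeta_x=\Tr\rho(\alpha_x^\dagger\alpha_x+\beta_x^\dagger\beta_x)$ sum to $Nq$. A number-conserving contraction on an interval of length $r$ is a polynomial with bounded coefficients in the $c_x,c_x^\dagger$ of that interval. After normal ordering, its constant term is its expectation in $\psi_0$. Every other term ends with an annihilator or begins with a creator, so it contributes at most $C\zeta_x^{1/2}$ for some $x$ in the interval. Summing gives $D_r(\rho,\psi_0)\le Cq^{1/2}$. Average over the disorder and optimize $\eta$.
\end{proof}

\subsection{Two and higher dimensions}
\label{sec:2d}

\subsubsection{Earlier work and expectations}

Monte Carlo simulations find a continuous superfluid-to-glass transition in two dimensions~\cite{Alvarez}. Rigorous rounding theorems exclude a jump of the mean density for $d\le2$~\cite{AW,GAL}, but they allow competing states with different profiles. We need the following statement.

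\begin{theorem}\label{thm:rigid}
Fix $d\ge2$, $\mu$, $r$, and $\varepsilon>0$. There is $\delta>0$ such that, for all $L\ge1/\delta$ and all potentials bounded by $\mu$,
\[
w_0(\rho),\,w_0(\rho')\le\delta\quad\Longrightarrow\quad D_r(\rho,\rho')\le\varepsilon .
\]
\end{theorem}

The proof superposes two world-line configurations and exchanges them along the curves where they disagree. Such exchanges go back to van den Berg~\cite{vdB} and Sheffield~\cite{Sheffield}. Chandgotia, Sheffield, and Wolfram~\cite{CSW} combined random exchanges with the rerouting of infinite paths to prove strict concavity of the dimer entropy in three dimensions. We adapt their idea from the mean current to arbitrary local observables, and we use arguments from the theory of cluster indistinguishability~\cite{LS}. Curves of positive density need a separate argument.

\subsubsection{From occupations to off-diagonal correlations}

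\begin{lemma}\label{lem:off}
In every dimension there is $\alpha=\alpha(d,r)\in(0,1)$ such that, for all $\rho$ and all integers $R\ge r$,
\[
D_r(\rho,\psi_0)\le C\bigl[w_0(\rho)+V_R(\rho,\psi_0)+1/R+R/L\bigr]^\alpha .
\]
\end{lemma}

\begin{proof}
Let $s^e$ be the configuration $s$ with the two ends of the bond $e$ exchanged. Let $P_0$ be the distribution of occupations in $\psi_0$. We first show that every set $S$ of configurations obeys
\begin{equation}
P_0(S^e)\le CP_0(S)^{1/2}.
\label{eq:ac}
\end{equation}
The operator $H'=H+K_e$ has nonpositive off-diagonal entries. It has a nonnegative ground state, in which $\langle K_e\rangle\ge0$, so $H'\ge E_0$. Hence $G=[1+t(H'-E_0)]^{-1}$ is a contraction with nonnegative entries for $t>0$. From $(H'-E_0)\psi_0=K_e\psi_0$ we get $\psi_0=G\psi_0+tGK_e\psi_0\ge tGK_e\psi_0$ entrywise. Also
\[
\|(1-G)K_e\psi_0\|\le t\,\|([H,K_e]+K_e^2)\psi_0\|\le Ct .
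\]
Therefore $\|1_SK_e\psi_0\|\le P_0(S)^{1/2}/t+Ct$. Optimizing $t$ and using $P_0(S^e)\le P_0(S)+\|1_SK_e\psi_0\|^2$ proves Eq.~\eqref{eq:ac}.

Now tile $\Lambda$ by cubes $B$ of side $R$, leaving out at most $CNR/L$ sites. In a tile, let $P$ be the distribution of occupations in $\rho$, and let $t_B$ be its total variation distance from the marginal of $P_0$. By averaging over shifts of the tiling we can arrange that $\sum_B|B|t_B\le NV_R(\rho,\psi_0)$.

Put $\phi_B=\sum_s\sqrt{P(s)}|s\rangle$. Write a purification of $\rho$ as $\sum_s\sqrt{P(s)}|s\rangle|u_s\rangle$ with unit vectors $u_s$. For a bond in $B$,
\[
\kappa_e:=\langle K_e\rangle_{\phi_B}-\langle K_e\rangle_\rho=\tfrac12\sum_s\sqrt{P(s)P(s^e)}\,\|u_s-u_{s^e}\|^2 .
\]
The product of the $\phi_B$ has the same densities as $\rho$ on the tiles. Using it as a trial state gives
\begin{equation}
\sum_e\kappa_e\le CN\,[w_0(\rho)+1/R+R/L].
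\label{eq:kappa}
\end{equation}

Fix a cube of side $r$ in $B$, and let $\kappa$ be $t_B$ plus the sum of $\kappa_e$ over its bonds. We may assume $0<\kappa\le1$, increasing $\kappa$ slightly if it vanishes. By Eq.~\eqref{eq:ac}, $P(S^e)\le C[P(S)+\kappa]^{1/2}$ for all $S$. The set where $P(s^e)<\kappa^{1/2}P(s)$ has an image of probability at most $\kappa^{1/2}$, so its own probability is at most $C\kappa^{1/4}$. Markov's inequality on its complement then shows that $\|u_s-u_{s^e}\|\le\kappa^{1/4}$ outside a set of probability $C\kappa^{1/4}$.

Any permutation $\pi$ of the small cube is a product of boundedly many bond exchanges. Pulling an exceptional set back through one exchange costs a square root. Hence $\sum_sP(s)\|u_s-u_{\pi s}\|^2\le C\kappa^{2\alpha}$ for some $\alpha(d,r)\in(0,1/2)$.

Each number-conserving matrix unit acts on its domain as such a permutation. By Cauchy--Schwarz, its expectations in $\rho$ and $\phi_B$ differ by at most $C\kappa^\alpha$. The same argument applies to $\psi_0$ and its vector $\phi_B^0$, and $\|\phi_B-\phi_B^0\|^2\le2t_B$. We sum over the small cubes using concavity and Eq.~\eqref{eq:kappa}. Those not contained in a tile form a fraction at most $C(1/R+R/L)$.
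\end{proof}

It is thus enough to prove, for every $r$, that $V_r(\rho,\rho')\to0$ along any sequence of systems with $L\to\infty$ and $w_0(\rho),w_0(\rho')\le\lambda^2$, where $\lambda\downarrow0$. We may assume periodic boundaries.

Choose indicator functions $f_x$ of the occupations in $x+A$ that attain the total variation distances, with $f_x=0$ for cubes not counted in $V_r$. Put $F=\sum_xf_x$. Let $\psi^1$ and $\psi^2$ be nonnegative ground states of $H^1=H-\lambda F$ and $H^2=H+\lambda F$, with energies $E^1$ and $E^2$. The variational principle gives
\begin{equation}
V_r(\rho,\rho')=\frac{\Tr(\rho-\rho')F}{N}\le\frac{\langle F\rangle_{\psi^1}-\langle F\rangle_{\psi^2}}{N}+2\lambda .
\label{eq:tilt}
\end{equation}
We show that every subsequence has a further subsequence along which the right side tends to zero.

\subsubsection{World lines and strands}

Each $\psi^i$ defines a stationary process $n^i(\tau)$ in imaginary time, which we call a replica. On $[-\beta,\beta]$, a history with hops at times $\tau_1,\tau_2,\dots$ has probability
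\[
\psi^i(n(-\beta))\,\psi^i(n(\beta))\exp\Bigl[-\int_{-\beta}^\beta\bigl(\langle n(\tau)|H^i|n(\tau)\rangle-E^i\bigr)d\tau\Bigr]\prod_jd\tau_j .
\]
Call this law $P^i$. Its marginal at a fixed time is $(\psi^i)^2$, and its mean hopping rate on a bond is $\langle K_e\rangle\le1$.

Let $Q=B\times[0,\ell]$, with $B$ a cube of side $\ell$. A history in $Q$ records the initial occupations in $B$ and all hops touching $B$. A hop across the boundary acts as a flip of its inner site. Let $\pi_Q$ be the probability measure on these histories with weight
\begin{equation}
\exp\Bigl[-\int\sum_{x\in B}\mu_xn_x(\tau)\,d\tau\Bigr]\prod_jd\tau_j .
\label{eq:weight}
\end{equation}
Its normalization is at most $\exp(-\ell E_B+C\ell^d)$, where $E_B$ is the ground energy of $H_B$.

Let $E_{\rm out}$ be the ground energy of the sum of the terms of $H^i$ supported outside $B$. A product trial state gives $E^i\le E_B+E_{\rm out}+C\ell^{d-1}+C\lambda\ell^d$. Fix a history in $Q$ and sum over the outside histories. Up to a factor $e^{C\lambda\ell^{d+1}}$, the result is Eq.~\eqref{eq:weight} times $e^{\ell E^i}$ times a matrix element of a product of outside propagators and operators $b_y,b_y^\dagger$. That matrix element is at most $e^{-\ell E_{\rm out}}$. Hence
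\begin{equation}
P^i\big|_Q\le\exp\bigl(C\ell^d+C\lambda\ell^{d+1}\bigr)\,\pi_Q .
\label{eq:dom}
\end{equation}

Sample the two replicas independently. Translate them, together with the environment $\xi=(\mu_x,f_x)_x$, by a uniform lattice vector. The environments lie in a compact space, and Eq.~\eqref{eq:dom} bounds the local densities uniformly. A subsequence therefore converges on all products of a continuous function of $\xi$ with a bounded measurable function of the histories in a bounded box.

The limit $\nu$ is stationary under $\mathbb Z^d\times\mathbb R$. Almost surely its hops are locally finite and occur at distinct times. Conditionally on $\xi$,
\begin{equation}
\nu\big|_Q\le e^{C\ell^d}\,\pi_Q\otimes\pi_Q .
\label{eq:dom2}
\end{equation}
By Eq.~\eqref{eq:tilt}, it remains to prove
\begin{equation}
\mathbb E_\nu f_0(n^1(0))=\mathbb E_\nu f_0(n^2(0)).
\label{eq:goal}
\end{equation}

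Put $\sigma=n^1-n^2$, and call a site \emph{blank} when $\sigma_x=0$. The set where $\sigma\ne0$ consists of segments in the time direction. At each hop, exactly one segment ends on each of the two sites. Joining these ends produces disjoint \emph{strands}, which are closed loops or doubly infinite lines. They are consistently oriented, upward where $\sigma=1$ and downward where $\sigma=-1$. Length along a strand will mean the total duration of its segments.

To \emph{swap} a strand is to exchange the replicas along it and assign each of its hops to the other replica. This gives valid histories with the same strands, the same hopping times, and the same $n^1+n^2$. It therefore preserves the product of the weights~\eqref{eq:weight}.

\begin{lemma}\label{lem:gibbs}
Let $\nu'$ be a stationary law obtained from $\nu$ by swapping a random set of infinite strands. Then $\nu'$ is Gibbs. That is, given $\xi$ and both histories outside a bounded box $W$, the compatible histories inside $W$ are distributed according to the product of the weights~\eqref{eq:weight}.
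\end{lemma}

\begin{proof}
Let $k$ be the number of strand pieces in $Q$ that reach its boundary. Then $\mathbb Ek\le C\ell^d$. Swapping any of these pieces preserves $k$ and $\pi_Q\otimes\pi_Q$. By Eq.~\eqref{eq:dom2}, the density of $\nu'|_Q$ given $\xi$ is at most $2^ke^{C\ell^d}$. Its mean relative entropy with respect to $\pi_Q\otimes\pi_Q$ is thus at most $C\ell^d$.

Fix a box $W'$ containing a neighborhood of $W$, and pack order $\ell^{d+1}$ disjoint translates of $W'$ into $Q$. Under $\pi_Q\otimes\pi_Q$, the histories in the translates of $W$ are independent given the rest and follow the Gibbs kernels. Let $I$ be the mean relative entropy, with respect to this kernel, of the $\nu'$-law in $W$ given $\xi$ and the histories in $W'\setminus W$. By the chain rule, convexity, and stationarity, each translate contributes at least $I$ to the relative entropy in $Q$. Letting $\ell\to\infty$ gives $I=0$. Now let $W'$ exhaust space-time.
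\end{proof}

Let $B_\ell=[-\ell,\ell]^d$. For an integer $j\ge1$, define the density of a strand $\gamma$ by
\[
\theta_j(\gamma)=\lim_{\ell\to\infty}|B_\ell|^{-1}\,\mathrm{length}\bigl(\gamma\cap(B_\ell\times[-j,j])\bigr).
\]
These limits exist almost surely. Indeed, label the strands by independent fair bits and apply the ergodic theorem to the union of those labeled $1$. Changing one label preserves null sets, and subtraction gives the limit for that strand.

Call an infinite strand \emph{dense} if some $\theta_j$ is positive, and \emph{thin} otherwise. We will use the following fact.
\begin{quote}
$(*)$ A finite family of thin strands, chosen covariantly under lattice translations, is almost surely empty.
\end{quote}
This holds because its union is a stationary set of density zero.

\subsubsection{Dense strands}

\begin{lemma}\label{lem:dense}
Swapping all dense strands does not change $\mathbb E_\nu f_0(n^1(0))$.
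\end{lemma}

\begin{proof}
The family $\mathcal D_j=\{\gamma:\theta_j(\gamma)\ge1/j\}$ has at most $2j^2$ members and increases to the set of dense strands. By bounded convergence it suffices to swap $\mathcal D_j$. Let $F_\ell$ be the average of $f_x(n^1(0))$ over $x\in B_\ell$. It converges almost surely, both before and after this swap.

Suppose the mean changes. Then there are $\varepsilon>0$, $k\ge1$, and a translation-invariant event $\mathcal E$ of probability $q>0$ with two properties. On $\mathcal E$ the two limits differ by more than $3\varepsilon$, and exactly $k$ members of $\mathcal D_j$ cross time zero. Number these strands at random. Let $S_i\subset\mathbb Z^d$ be the set of crossings of the $i$th one, ordered along the strand.

\emph{Choice of end points.} Choose $\ell_0$ so that, with probability at least $3q/4$, $\mathcal E$ occurs and every $S_i$ meets $B_{\ell_0}$. Call $y\in S_i$ extreme if fewer than $\eta|B_R|$ points of $S_i\cap(y+B_{R/2})$ precede it, or fewer than $\eta|B_R|$ follow it. A cube of side $R/2$ contains at most $2\eta|B_R|+2$ extreme points of $S_i$. By stationarity, a given site is such a point with probability at most $C\eta$ for large $R$. Fix $\eta$ so that $Ck|B_{\ell_0}|\eta\le q/4$. With probability at least $q/2$, $\mathcal E$ occurs and each $S_i$ has a point in $B_{\ell_0}$ with $\eta|B_R|$ points of $S_i\cap B_R$ on either side.

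Fix $\ell\ge\ell_0$. The shortest arc covering $S_i\cap B_{\ell+r}$ contains finitely many crossings. Take $R$ large and sample $y_1,z_1,\dots,y_k,z_k$ uniformly in $B_R$. With probability at least
\[
c=(q/4)(\eta/2)^{2k},
\]
$\mathcal E$ occurs and, for every $i$, the points $y_i,z_i$ lie in $S_i$ and bound an arc whose interior covers $S_i\cap B_{\ell+r}$. Fix deterministic points for which this probability is at least $c$. Note that $c$ does not depend on $\ell$.

\emph{Swapping the arcs.} Swap only these $k$ bounded arcs. Then $F_\ell$ takes the value it would have after swapping $\mathcal D_j$, while $\lim_{\ell'}F_{\ell'}$ is unchanged. Take $\ell$ large, and then take $\ell'$ and a box $W$ large. We obtain a local event $\mathcal G$ with $\nu(\mathcal G)\ge c/2$, on which the pairs $(y_i,0),(z_i,0)$ are joined by unique disjoint arcs in $W$, and swapping these arcs puts $n^1(0^+)$ in
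\[
\mathcal A=\{|F_\ell-F_{\ell'}|>\varepsilon\}.
\]

In the finite systems, this swap is injective on $\mathcal G$ and changes probabilities by a factor $1+O(\lambda)$ at fixed $W$. Its image consists of pairs of histories that both jump at time zero on the $2k$ chosen sites. With $\mathcal X=\prod_iX_{y_i}X_{z_i}$, it follows that
\[
(P^1\otimes P^2)(\mathcal G)\le[1+O(\lambda)]\,\langle\psi^1|1_{\mathcal A}\mathcal X|\psi^1\rangle\langle\psi^2|\mathcal X|\psi^2\rangle\le[1+O(\lambda)]\,P^1(\mathcal A)^{1/2}.
\]
Averaging over translations and passing to the limit gives $\nu(\mathcal A)\ge c^2/4$. But $\nu(\mathcal A)\to0$ as $\ell\to\infty$, uniformly in $\ell'\ge\ell$, because $F_\ell$ converges. This is a contradiction.
\end{proof}

\subsubsection{Thin strands}

Let $\nu'$ be as in Lemma~\ref{lem:gibbs}. Each infinite strand has infinite length in both directions. Indeed, by time stationarity a site has either no hops or hops at arbitrarily early and late times. For strands with hops, the claim follows from Poincar\'e recurrence for the map to the next hop, which preserves the finite Palm measure of the hops.

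Moving points along their oriented strands by a fixed length is a translation-covariant bijection that preserves length. It therefore preserves $\nu'$ on the event that the origin lies on an infinite strand. Let $g$ be a bounded function of the environment and histories seen from the moving point. By Birkhoff's theorem, its forward and backward averages along each infinite strand $\gamma$ exist and are equal, almost surely. Denote them by $g[\gamma]$.

\begin{lemma}\label{lem:same}
Suppose $g$ depends on the histories only in a bounded box. Almost surely, if infinitely many sites are blank at time zero, then $g[\gamma]$ is the same for all infinite strands crossing time zero.
\end{lemma}

\begin{proof}
Otherwise there are sites $x,y$, a cube $B$ of side at least three containing them, and $\eta>0$ such that the following holds with positive probability. The points $(x,0)$ and $(y,0)$ lie on infinite strands with different averages. The cube contains three blank sites with equal occupations. No hop touches $B$ during $(-\eta,\eta)$.

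We insert hops in this box that restore all occupations and reconnect the two strands. Treat one of the three blanks as the hole of a sliding puzzle. Exchanging the hole with a neighbor on a strand takes one hop, and the strand follows the move. Exchanging it with another blank takes either no hop or two hops, which form a closed loop. By Wilson's theorem~\cite{Wilson}, on a two-connected bipartite graph other than a cycle, such moves realize every even permutation that fixes the hole. This applies to $B$ because $d\ge2$.

If $\sigma_x=\sigma_y$, exchange $x$ with $y$ and exchange the two spare blanks. If $\sigma_x=-\sigma_y$, bring the two strands to adjacent sites, insert a hop between these sites followed by its reverse, and undo the sliding moves.

In both cases all other passages through the box keep their connections. One new strand consists of the backward half of one old strand and the forward half of the other. Its two averages differ, because $g$ has changed only along a finite length. The inserted hops have positive weight, so by Lemma~\ref{lem:gibbs} such a strand occurs with positive probability. This contradicts Birkhoff's theorem.
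\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Sample from $\nu$ and swap all dense strands to obtain $\omega_0$. Let $\omega_t$ be obtained from $\omega_0$ by swapping each thin strand independently with probability $t$. Lemma~\ref{lem:gibbs} applies to its law. Let $\varphi(t)$ be the mean of $f_0(n^1(0))$ in $\omega_t$. It is a polynomial in $t$, since at most $|A|$ strands matter. We show that $\varphi'(t)=0$ for $0<t<1$.

Suppose a thin strand crosses time zero. By $(*)$ infinitely many do, so $\sigma(0)$ takes both signs in $\omega_t$. By stationarity, the number of blanks at time zero is zero or infinite. If it were zero, there would be neighbors of opposite sign. Inserting a hop between them just before time zero, and its reverse just after, would give exactly two blanks with positive probability. Hence there are infinitely many blanks, and Lemma~\ref{lem:same} applies.

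For local $g$, let $c_g(\omega_t)$ be the common average, and set it to zero if no thin strand crosses time zero. It is invariant under lattice translations. Write $\omega_t^\gamma$ for $\omega_t$ with the strand $\gamma$ swapped. We claim that almost surely
\begin{equation}
c_g(\omega_t^\gamma)=c_g(\omega_t)\quad\text{for every thin }\gamma .
\label{eq:influence}
\end{equation}
Given $\xi$ and $\omega_0$, the bounded function $c_g$ depends on countably many independent bits. It can be approximated in $L^1$ by functions of finitely many of them, and reversing one bit changes their law by a bounded density. So for each $\eta>0$, only finitely many $\gamma$ have a conditional mean of $|c_g(\omega_t^\gamma)-c_g(\omega_t)|$ above $\eta$. This family is covariant, hence empty by $(*)$. This proves Eq.~\eqref{eq:influence}.

Differentiation gives
\[
(1-t)\varphi'(t)=\mathbb E\sum_{\gamma\ \text{thin, not swapped}}\bigl[f_0(\omega_t^\gamma)-f_0(\omega_t)\bigr],
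\]
where $f_0$ is evaluated on $n^1(0)$. Share each term equally among the points of $\gamma$ in $A\times\{0\}$, and translate each such point to the origin. The result is
\begin{equation}
(1-t)\varphi'(t)=\mathbb E\,1_{\mathcal U}\bigl[g(\omega_t^\gamma)-g(\omega_t)\bigr],\qquad g=\sum_{x:\,0\in x+A}\frac{f_x(n^1(0))}{k_x}.
\label{eq:russo}
\end{equation}
Here $\mathcal U$ is the event that the origin lies on a thin strand $\gamma$ that has not been swapped. The integer $k_x$ counts the points of $(x+A)\times\{0\}$ on the strand through the origin.

Let $g_W$ be the local function obtained by counting in $k_x$ only the points joined to the origin inside a box $W$. Motion along $\gamma$ preserves $\mathcal U$ and the joint law of all variables. In Eq.~\eqref{eq:russo} with $g_W$ in place of $g$, both terms can therefore be replaced by their averages along $\gamma$. These are $c_{g_W}(\omega_t^\gamma)$ and $c_{g_W}(\omega_t)$, which agree by Eq.~\eqref{eq:influence}. As $W$ grows, $g_W\to g$ boundedly. Hence $\varphi'(t)=0$.

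With Lemma~\ref{lem:dense}, we obtain $\mathbb E_\nu f_0(n^1(0))=\varphi(0)=\varphi(1)$. The law of $\omega_1$ is Gibbs, so it is preserved by swapping all closed loops inside a box. As the box grows, every strand of the original sample has been swapped exactly once, and the two replicas are exchanged. Thus $\varphi(1)=\mathbb E_\nu f_0(n^2(0))$, which proves Eq.~\eqref{eq:goal}.
\end{proof}

\subsection{Effect of noise}
\label{sec:noise}

\subsubsection{Noise model and heating}

We use the stochastic Pauli noise of Ref.~\cite{Source}, which acts on the qubits of each gate with probability at most $p=h^{12d+11}$. A given cell suffers an error with probability at most $Cph^{-12d-9}=Ch^2$. In that case its excess energy is at most $C|B|$. Otherwise its state is within $Ch$ of the ground state of $H_B-hM_B$, and its excess energy is at most $C|B|h^2$. The cuts remove at most $CN(h^2+1/L)$ bonds. The output $\rho$ therefore satisfies
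\begin{equation}
w_h(\rho)\le C(h^2+1/L),\qquad w_0(\rho)\le C(h+1/L).
\label{eq:heat}
\end{equation}
Together with Lemma~\ref{lem:half} and Proposition~\ref{prop:1d}, this proves Eq.~\eqref{eq:main1d}.

\subsubsection{Local occupations in a field}

Theorem~\ref{thm:rigid} gives no rate. We obtain one from the next inequality. Its strand-length estimate is a continuous-time relative of the path identities and influence bounds for monomer--dimer systems~\cite{HL,CLV}.

\begin{theorem}\label{thm:field}
For every potential, every $h>0$, every $R\ge1$, and every state $\rho$,
\[
V_R(\rho,\psi_h)\le R^d\sqrt{2w_h(\rho)/h}.
\]
\end{theorem}

\begin{proof}
Let $F=\sum_xf_x$, with indicator functions on the cubes of side $R$ that attain $V_R$. Consider histories on $\Lambda\times[0,\beta]$ with free ends. They contain hops of weight $1$ and single-site flips of weight $h$, and are otherwise weighted as in Eq.~\eqref{eq:weight}. Put $\mathcal F=\int_0^\beta F(n(\tau))\,d\tau$. A \emph{pin} at $(x,\tau)$ prescribes the two values $n_x(\tau^-)$ and $n_x(\tau^+)$, and forces a jump if they differ. Since $h>0$, any finite set of pins at distinct interior points has positive weight.

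\emph{Changing one value.} Take two independent replicas whose pins differ in just one prescribed value. Strands can now end at flips or at the time boundaries, and one strand $\gamma$ starts at the discrepancy. Swapping all the other strands preserves the joint law and exchanges the replicas away from $\gamma$. So the two means of $\mathcal F$ differ by at most $R^d\,\mathbb E\,\mathrm{length}(\gamma)$.

Fix an initial portion of $\gamma$ of length $s$, including which replica makes each hop. This fixes both histories on that portion and forbids other events there. On the rest of space-time it imposes identical conditions on the two replicas, except at the tip. Let $Z_0$ and $Z_1$ be the total weights of one replica on the rest, with occupation $0$ or $1$ just beyond the tip.

Apart from the weight of the fixed portion, continuing past the tip has weight $Z_0Z_1$. Ending there by a flip in one replica or the other has weight $h(Z_0^2+Z_1^2)\,ds\ge2hZ_0Z_1\,ds$. Integrating over portions, the probability density of ending by a flip at length $s$ is at least $2h\,\mathbb P(\mathrm{length}(\gamma)>s)$. Integrating over $s$ gives
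\[
\mathbb E\,\mathrm{length}(\gamma)\le1/(2h).
\]

\emph{Adding pins.} Changing a pin from $(0,0)$ to $(1,1)$ takes two such steps. The law without that pin is a mixture of these two laws. Hence conditioning on one more occupation shifts the mean of $\mathcal F$ by at most $R^d/h$.

Let $\mathbb E_\lambda$ denote the unpinned law tilted by $e^{\lambda\mathcal F}$, with $\lambda\ge0$. Expand the exponential and write each $f_x$ as a sum of indicators of patterns. This expresses $\mathbb E_\lambda$ as a mixture of pinned laws, with $kR^d$ pins at order $k$. The mean of $k$ is $\lambda\mathbb E_\lambda\mathcal F\le\lambda\beta N$. Therefore
\[
\partial_\lambda\log\mathbb E_0e^{\lambda\mathcal F}=\mathbb E_\lambda\mathcal F\le\mathbb E_0\mathcal F+\lambda\beta NR^{2d}/h .
\]
Integrate over $\lambda$, divide by $\beta$, and let $\beta\to\infty$. The free ends overlap the positive ground states, so
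\[
H_h-\lambda F\ge E_h-\lambda\langle F\rangle_{\psi_h}-\lambda^2NR^{2d}/(2h).
\]
Taking the expectation in $\rho$ gives $V_R\le w_h(\rho)/\lambda+\lambda R^{2d}/(2h)$. Optimize $\lambda$.
\end{proof}

\subsubsection{Scaling law}

\begin{proof}[Proof of Eq.~\eqref{eq:main}]
Put $m_L(h)=\langle M\rangle_{\psi_h}/N$ and take $0<h'<h$. The variational principle gives $E_h\ge E_{h'}-(h-h')Nm_L(h)$, and hence
\[
w_h(\psi_{h'})\le(h-h')\,[m_L(h)-m_L(h')].
\]
Apply Theorem~\ref{thm:field} to $\psi_{h'}$ and to the output $\rho$, using Eq.~\eqref{eq:heat}. The triangle inequality gives
\[
V_R(\rho,\psi_0)\le CR^d\Bigl[h+\frac1{hL}+m_L(h)-m_L(h')\Bigr]^{1/2}+V_R(\psi_{h'},\psi_0).
\]
Concavity of the energy implies $\limsup_L\overline{m_L(h)}\le m(h)$ and $\liminf_L\overline{m_L(h')}\ge m(0)$. Moreover $w_0(\psi_{h'})\le h'$. By Theorem~\ref{thm:rigid} or Proposition~\ref{prop:1d}, the mean of the last term vanishes when $L\to\infty$ and then $h'\to0$. With $\Delta=m(h)-m(0)+h$, we conclude that
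\[
\limsup_{L\to\infty}\overline{V_R(\rho,\psi_0)}\le CR^d\Delta^{1/2}.
\]
Lemma~\ref{lem:off} and Jensen's inequality now give
\[
\limsup_{L\to\infty}\overline{D_r(\rho,\psi_0)}\le C\bigl[h+R^d\Delta^{1/2}+1/R\bigr]^\alpha .
\]
For $R=\max\{r,\lceil\Delta^{-1/(2d+2)}\rceil\}$ this is at most $C\Delta^a$, with $a=\alpha/(2d+2)$. Finally, $\overline{D_r(\psi_0,\Psi)}\to0$ by Lemma~\ref{lem:half} together with Theorem~\ref{thm:rigid} or Proposition~\ref{prop:1d}. Right-continuity of $m$ gives $\Delta\to0$ as $p\to0$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\subsection{Summary}

For any prescribed local accuracy, the ground state of dirty hard-core bosons can be simulated with a circuit depth and a gate error rate that do not depend on the system size. This replaces the depth $O(N)$ and the condition $pN\ll1$ of Ref.~\cite{Source} in one dimension. It also holds in all higher dimensions, where there is no free-fermion mapping and no gap.

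Theorem~\ref{thm:rigid} and Proposition~\ref{prop:1d} apply to any preparation method. They show that diabatic transitions and hardware faults are harmless to local observables whenever they leave a small energy density. They also exclude a first-order superfluid-to-glass transition in these observables. Indeed, changing every $\mu_x$ by at most $\delta$ changes $w_0$ by at most $2\delta$, so the site-averaged observables cannot jump as the disorder strength varies.

\subsection{Perspectives}

For $d\ge2$, Eq.~\eqref{eq:main} becomes a power of $p$ whenever $m(h)-m(0)$ is bounded by a power of $h$. Conventional scaling suggests this behavior in both phases and at the transition, but we have not proved it. The convergence to zero does not depend on it.

Our exponents are not optimized and are too weak to serve as resource estimates for present devices. The bounds concern site-averaged observables of fixed range, so they do not cover the momentum distribution at exactly zero momentum. We also claim no quantum speedup, since the model has no sign problem. It would be interesting to know whether the energy still determines the local state for frustrated bosons, where world lines no longer carry positive weights.

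\end{document}
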